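\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{\sc A short proof of the equivalence of\\ Malliavin--Sobolev norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the graph norm of the $k$-th Malliavin derivative is equivalent to the full $L^q$-Sobolev norm, for Hilbert-valued random variables, every $k$ and every $q\in[1,\infty)$. Two applications of the Maurey--Pisier inequality settle the case $k=2$. Freezing part of the Gaussian noise then puts a small parameter in front of the second derivative, and all higher orders follow by taking a weighted sum. No semigroup theory, Wiener chaos or hypercontractivity is needed, and the only polynomials in this argument have degree one. Two short supplements take care of the numerical constants of Addona, Muratori and Rossi, so that all three of their main theorems are obtained with the same or smaller constants. The proof includes the case $q=1$, $k\ge3$, which they left open and which was recently settled by Wang.
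\end{abstract}

\section{Introduction}

We first fix the notation and pass to functions of finitely many Gaussian variables. We then describe the equivalence problem and the idea of the proof.

\subsection{Background and notation}

\subsubsection{Malliavin derivatives}

Throughout, $\mH$ and $\mV$ are real separable Hilbert spaces and $W$ is an isonormal Gaussian process over $\mH$, that is, a centered Gaussian family with $\E[W(h)W(g)]=\langle h,g\rangle_\mH$. For a finite-dimensional Euclidean space $V$, let $S(\R^n;V)$ be the space of smooth maps $f:\R^n\to V$ whose derivatives of every order $\ell\ge0$ grow at most polynomially. The class $\mS_\mV$ of smooth random variables consists of all
\[
F=f(W(h_1),\dots,W(h_n)),\qquad f\in S(\R^n;V),
\]
where $V\subseteq\mV$ is finite dimensional and $h_1,\dots,h_n\in\mH$ are orthonormal. Their Malliavin derivatives are $D^0F:=F$ and
\[
D^\ell F:=\sum_{i_1,\dots,i_\ell=1}^n h_{i_1}\otimes\dots\otimes h_{i_\ell}\otimes
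\partial_{i_1}\cdots\partial_{i_\ell}f(W(h_1),\dots,W(h_n)).
\]
We abbreviate the norm of $L^q(\Omega;\mH^{\otimes\ell}\otimes\mV)$ to $\|\cdot\|_q$. See \cite{Nua06} for background.

\subsubsection{Gaussian vectors}\label{sec_red}

The letters $X,Y$ denote independent standard Gaussian vectors in $\R^n$. We write $|\cdot|$ for Euclidean norms, which on tensors are the Hilbert--Schmidt norms. For $f\in S(\R^n;V)$ we set
\[
\E f:=\E[f(X)],\qquad \|f\|_q:=\big(\E|f(X)|^q\big)^{1/q}.
\]
The gradient $\nabla f=(\partial_1f,\dots,\partial_nf)$ belongs to $S(\R^n;\R^n\otimes V)$, and we regard its values as linear maps from $\R^n$ to $V$. If $F$ and $f$ are related as above, then
\[
\|D^\ell F\|_q=\|\nabla^\ell f\|_q\qquad\text{for all }\ell\ge0 .
\]
It therefore suffices to prove our inequalities on $S(\R^n;V)$, for all finite $n\le\dim\mH$ and all $V$.

\subsection{Motivations and description of the main results}

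For $k\ge2$ and $q\in[1,\infty)$, the graph norm and the full Sobolev norm are
\[
\|F\|_{\mathcal G(k,q)}:=\|F\|_q+\|D^kF\|_q,\qquad
\|F\|_{\mathcal D(k,q)}:=\Big(\sum_{\ell=0}^k\|D^\ell F\|_q^q\Big)^{1/q}.
\]
They satisfy the elementary bounds
\begin{equation}\label{trivial}
2^{\frac1q-1}\|F\|_{\mathcal G(k,q)}\le\|F\|_{\mathcal D(k,q)}\le\sum_{\ell=0}^k\|D^\ell F\|_q .
\end{equation}
The two norms are thus equivalent, and give the same closure of $\mS_\mV$, as soon as the intermediate derivatives are controlled by $F$ and $D^kF$.

Addona, Muratori and Rossi \cite{AMR22} obtained such a control, with explicit constants, in three situations: $q>1$; $q=1$ and $k=2$; and $\dim\mH<\infty$. For $q=1$ they bound each derivative by its two neighbours. Such bounds can be chained only if their coefficients are small enough. For Lebesgue measure a small coefficient is produced by a dilation, but dilations do not preserve the Gaussian measure.

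Our main observation is that a dilation followed by a \emph{random} translation does the same job, because $\rho X+\sqrt{1-\rho^2}\,Y$ has the law of $X$. As a result the case $k=2$ implies all the others. That case, in turn, takes a few lines.

\section{Main results and outline of the paper}

We state the results, list the auxiliary facts behind them, and compare with earlier proofs.

\subsection{Statement of the main results}

\subsubsection{Arbitrary dimension, $q\in[1,\infty)$}

\begin{theorem}\label{thmA}
Let $q\in[1,\infty)$ and $F\in\mS_\mV$. For all $\ell\ge1$ and $\rho\in(0,1]$,
\begin{equation}\label{A1}
\|D^\ell F\|_q\le\frac3\rho\,\|D^{\ell-1}F\|_q+5\sqrt q\,\rho\,\|D^{\ell+1}F\|_q .
\end{equation}
For all $k\ge2$ and $\varepsilon\in(0,1]$,
\begin{equation}\label{A2}
\sum_{\ell=1}^{k-1}\|D^\ell F\|_q\le
\frac{(135\sqrt q)^{k(k-1)/2}}{\varepsilon^{k-1}}\,\|F\|_q+\varepsilon\,\|D^kF\|_q .
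\end{equation}
In particular, $\|\cdot\|_{\mathcal G(k,q)}$ and $\|\cdot\|_{\mathcal D(k,q)}$ are equivalent on $\mS_\mV$.
\end{theorem}

With $q=\rho=1$, inequality \eqref{A1} gives \cite[Theorem 2.2]{AMR22}, and hence its consequence \cite[Corollary 2.3]{AMR22}, with $5$ in place of $\eta=\frac\pi2+18\sqrt{2e}\approx43.5$. Inequality \eqref{A2} contains the other two main theorems of that paper, apart from the values of their constants. The only purpose of the next two statements is to reach those values as well.

\subsubsection{The constant for $q\in(1,\infty)$}

Let $\overline q:=q/(q-1)$ and
\[
c_q:=\begin{cases}\pi/2&\text{if }q<2,\\ \sqrt{q-1}&\text{if }q\ge2,\end{cases}
\qquad
d_{\ell,q}:=\sqrt{\ell!}\,\big((2\vee\overline q)-1\big)^{\ell/2}.
\]

\begin{theorem}\label{thmB}
Let $q\in(1,\infty)$, $k\ge2$ and $F\in\mS_\mV$. Then
\begin{equation}\label{B}
\sum_{\ell=0}^k\|D^\ell F\|_q\le\tau_{k,q}\,\|F\|_{\mathcal G(k,q)},
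\qquad \tau_{k,q}:=\prod_{\ell=1}^{k-1}(1+d_{\ell,q}\vee c_q).
\end{equation}
\end{theorem}

Together with \eqref{trivial}, this is \cite[Theorem 2.1]{AMR22} with the same constant.

\subsubsection{The constant in finite dimension}

\begin{theorem}\label{thmC}
If $\dim\mH=n<\infty$, then for every $q\in[1,\infty)$ inequality \eqref{A2} also holds with $90n^2$ in place of $135\sqrt q$.
\end{theorem}

By \eqref{trivial} it follows that
\[
\|F\|_{\mathcal D(k,q)}\le\frac{2\,(10n)^{k(k-1)}}{\varepsilon^{k-1}}\,\|F\|_q+(1+\varepsilon)\|D^kF\|_q .
\]
This implies \cite[Theorem 2.4]{AMR22}, where the numerator is $2^{k+1}C_{k-1,n}^k$ with a constant $C_{k-1,n}\ge(18\sqrt e\,n)^{k-1}$.

\subsection{Outline of the proof and auxiliary results}

\subsubsection{Poincar\'e inequality}

We need two classical facts, which are proved in \S\ref{sec_poinc}.

\begin{proposition}\label{prop_poinc}
Every linear map $A:\R^n\to V$ satisfies
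\begin{equation}\label{lin}
|A|\le\sqrt{\pi/2}\;\E|AX| .
\end{equation}
For $q\in[1,\infty)$, every $f\in S(\R^n;V)$ satisfies
\begin{equation}\label{poinc}
\|f-\E f\|_q\le\frac\pi2\sqrt{1\vee(q-1)}\;\|\nabla f\|_q .
\end{equation}
\end{proposition}

\subsubsection{From second order to all orders}

\begin{lemma}\label{lem_scale}
Fix $n\ge1$, $q\in[1,\infty)$ and $\alpha,\beta\ge1$. Suppose that
\begin{equation}\label{base}
\|\nabla f\|_q\le\alpha\|f\|_q+\beta\|\nabla^2f\|_q
\end{equation}
for all $V$ and all $f\in S(\R^n;V)$. Then, for all such $f$ and all $\ell\ge1$, $k\ge2$, $\rho,\varepsilon\in(0,1]$,
\begin{align}
\|\nabla^\ell f\|_q&\le\frac\alpha\rho\,\|\nabla^{\ell-1}f\|_q+\beta\rho\,\|\nabla^{\ell+1}f\|_q,\label{S1}\\
\sum_{j=1}^{k-1}\|\nabla^jf\|_q&\le\frac{(9\alpha\beta)^{k(k-1)/2}}{\varepsilon^{k-1}}\,\|f\|_q+\varepsilon\,\|\nabla^kf\|_q .\label{S2}
\end{align}
\end{lemma}

\subsubsection{Sharper bounds for $q>1$}

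The last lemma serves only to get the exact value $\tau_{k,q}$. Its two inequalities are those of \cite[Theorem 2.6 and Lemma 2.8]{AMR22}. We derive both from one integration by parts.

\begin{lemma}\label{lem_sharp}
Let $q\in(1,\infty)$, $\ell\ge1$ and $f\in S(\R^n;V)$. Then
\[
\text{\rm(i)}\quad\|f-\E f\|_q\le c_q\|\nabla f\|_q,
\qquad\qquad
\text{\rm(ii)}\quad|\E\nabla^\ell f|\le d_{\ell,q}\|f\|_q .
\]
\end{lemma}

\subsection{Previous work}

For $q>1$ the equivalence is due to Meyer \cite{Mey84}. It was extended to Hilbert-valued variables by Sugita \cite{Sug85} and to UMD-valued ones by Pronk and Veraar \cite{PV14}. These proofs rest on Meyer's inequalities, which are not available at $q=1$.

In \cite{AMR22}, each derivative is split into its mean and a centered part, and we keep this splitting. There, the centered part is handled by a Poincar\'e inequality obtained from the vector-valued Ornstein--Uhlenbeck semigroup, Dirichlet forms, gradient estimates and duality. The mean is handled by chaos projections and hypercontractivity if $q>1$, and by a reduction to a one-dimensional Sobolev inequality if $q=1$. In the proof of Theorem \ref{thmA}, Proposition \ref{prop_poinc} replaces all of these tools: it controls the mean as well as the centered part.

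The case $q=1$, $k\ge3$ was settled by Wang \cite[\S5]{Wan26}, who proves the equivalence for all $q\in[1,\infty)$ and $k\ge2$. The problem on convex domains is taken up in \cite{WYZZZ26}. We have seen only excerpts of these two preprints, so we do not compare the proofs line by line, and we claim no priority for the statement of Theorem \ref{thmA}. The classical route to all orders, recalled in the introduction of \cite{WYZZZ26}, is to control $f$ modulo a polynomial of degree $k-1$. Making that route dimension free requires comparing the norms of such polynomials and of their derivatives in arbitrarily many variables, for instance through hypercontractivity. Lemma \ref{lem_scale} removes this step. Only degree one is left, where the comparison is \eqref{lin}, an instance of Jensen's inequality.

The individual tools are not ours. The proof of \eqref{poinc} is the rotation argument of Maurey and Pisier \cite{Pis86}; see also \cite{BV23}. Subtracting an affine function, and iterating a second-order inequality that has a small parameter, are standard in Euclidean Sobolev spaces \cite{Maz11,AF03}. The substitution $x\mapsto\rho x+\sqrt{1-\rho^2}\,y$ comes from Mehler's formula, and it is used in computer science as a Gaussian random restriction \cite{KM22}. The computation behind \eqref{key} below is the usual one for $L^q$ Poincar\'e inequalities, as in \cite{NPR09} and \cite[\S4]{AMR22}. Finally, the induction in the proof of Theorem \ref{thmB} and the shift towards the origin in the proof of Theorem \ref{thmC} are taken from \cite{AMR22}.

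\subsection{Plan of the paper}

The three theorems are deduced from the auxiliary results in \S\ref{sec_main}. Proposition \ref{prop_poinc} is proved in \S\ref{sec_poinc} and Lemma \ref{lem_scale} in \S\ref{sec_scale}, which completes the proof of the equivalence. Lemma \ref{lem_sharp} is proved in \S\ref{sec_sharp}. No result from the works cited above is assumed.

\section{Proofs of the main results}\label{sec_main}

As explained in \S\ref{sec_red}, we work with $f\in S(\R^n;V)$.

\begin{proof}[Proof of Theorem \ref{thmA} assuming Proposition \ref{prop_poinc} and Lemma \ref{lem_scale}]
Let $A:=\E\nabla f$. The map $x\mapsto f(x)-Ax$ has mean $\E f$ and gradient $\nabla f-A$. Apply \eqref{poinc} with exponent $1$, first to this map and then to $\nabla f$:
\[
\E|f(X)-AX-\E f|\le\frac\pi2\,\|\nabla f-A\|_1\le\frac{\pi^2}4\,\|\nabla^2f\|_1 .
\]
Hence $\E|AX|\le2\|f\|_q+\frac{\pi^2}4\|\nabla^2f\|_q$. By \eqref{lin} and \eqref{poinc},
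\[
\|\nabla f\|_q\le|A|+\|\nabla f-A\|_q
\le\sqrt{2\pi}\,\|f\|_q+\Big[\Big(\frac\pi2\Big)^{5/2}+\frac\pi2\sqrt q\,\Big]\|\nabla^2f\|_q .
\]
Since $\sqrt{2\pi}<3$ and $(\pi/2)^{5/2}+\pi/2<5$, inequality \eqref{base} holds with $\alpha=3$ and $\beta=5\sqrt q$. Now \eqref{S1} and \eqref{S2} are \eqref{A1} and \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} assuming Lemma \ref{lem_sharp}]
Put $a_\ell:=\|\nabla^\ell f\|_q$ and $\mu_k:=d_{k,q}\vee c_q$. The lemma gives
\[
a_k\le|\E\nabla^kf|+\|\nabla^kf-\E\nabla^kf\|_q\le\mu_k(a_0+a_{k+1}).
\]
Inequality \eqref{B} is trivial for $k=1$, with $\tau_{1,q}=1$. If it holds for $k$, then, as $\tau_{k,q}\ge1$,
\[
\sum_{\ell=0}^{k+1}a_\ell\le\tau_{k,q}(a_0+a_k+a_{k+1})\le\tau_{k,q}(1+\mu_k)(a_0+a_{k+1}),
\]
which is \eqref{B} for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} assuming Lemma \ref{lem_scale}]
Fix a coordinate vector $e_i$ and let $T_tx:=x-t\operatorname{sgn}(x_i)e_i$ for $t\in[0,1]$. When $x_i\ne0$, Taylor's formula in $t$ gives
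\[
|\partial_if(x)|\le|f(x)|+|f(T_1x)|+\int_0^1(1-t)\,|\nabla^2f(T_tx)|\,dt .
\]
The density at $y$ of the law of $T_tX$ with respect to the law of $X$ is
\[
e^{-ty_i-t^2/2}\,\mathbf 1_{\{y_i>-t\}}+e^{ty_i-t^2/2}\,\mathbf 1_{\{y_i<t\}}\le2e^{t^2/2}\le4 .
\]
Therefore $\|\partial_if\|_q\le5\|f\|_q+2\|\nabla^2f\|_q$. Summing over $i$ gives \eqref{base} with $\alpha=5n$ and $\beta=2n$, and \eqref{S2} is the claim.
\end{proof}

\section{Poincar\'e inequality: proof of Proposition \ref{prop_poinc}}\label{sec_poinc}

Let $|A|=1$. Diagonalizing $A^*A$, we can write $|AX|^2=\sum_it_iN_i^2$, where the $N_i$ are standard Gaussian variables, $t_i\ge0$ and $\sum_it_i=1$. Concavity of the square root gives $\E|AX|\ge\E|N_1|=\sqrt{2/\pi}$, which is \eqref{lin}.

For $q\ge2$, convexity gives in the same way $\E|AX|^q\le\E|N_1|^q\le(q-1)^{q/2}$. The last bound follows from $\E|N_1|^q=(q-1)\E|N_1|^{q-2}$ and H\"older's inequality. For $q<2$ we compare with the $L^2$ norm. Thus, for every $A$ and every $q\ge1$,
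\begin{equation}\label{lin2}
\|AX\|_q\le\sqrt{1\vee(q-1)}\;|A| .
\end{equation}

Now let $X_\theta:=X\cos\theta+Y\sin\theta$ and $Y_\theta:=X\sin\theta-Y\cos\theta$. Since $\frac d{d\theta}X_\theta=-Y_\theta$,
\begin{equation}\label{rot}
f(X)-f(Y)=\int_0^{\pi/2}\nabla f(X_\theta)\,Y_\theta\,d\theta .
\end{equation}
The pair $(X_\theta,Y_\theta)$ has the law of $(X,Y)$, so Jensen's and Minkowski's inequalities give
\[
\|f-\E f\|_q\le\|f(X)-f(Y)\|_q\le\frac\pi2\,\|\nabla f(X)\,Y\|_q .
\]
Conditioning on $X$ and applying \eqref{lin2} to the vector $Y$, we get \eqref{poinc}. \qed

\section{Gaussian rescaling: proof of Lemma \ref{lem_scale}}\label{sec_scale}

For $y\in\R^n$ let $f_y(x):=f(\rho x+\sqrt{1-\rho^2}\,y)$. Then $f_y\in S(\R^n;V)$, so
\[
\|\nabla f_y\|_q\le\alpha\|f_y\|_q+\beta\|\nabla^2f_y\|_q .
\]
Take the $L^q$ norm of both sides in $y$, with respect to the standard Gaussian measure. Because $\rho X+\sqrt{1-\rho^2}\,Y$ has the law of $X$, the function $y\mapsto\|\nabla^jf_y\|_q$ has $L^q$ norm $\rho^j\|\nabla^jf\|_q$. Hence
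\[
\rho\,\|\nabla f\|_q\le\alpha\|f\|_q+\beta\rho^2\,\|\nabla^2f\|_q .
\]
Replacing $f$ by $\nabla^{\ell-1}f$ proves \eqref{S1}.

For \eqref{S2}, put $a_\ell:=\|\nabla^\ell f\|_q<\infty$ and $w_{k-j}:=(9\alpha\beta)^{j(j-1)/2}\varepsilon^{1-j}$ for $0\le j\le k$. These weights satisfy
\[
w_0\ge\dots\ge w_{k-1}=1\ge w_k=\varepsilon,\qquad w_{\ell-1}w_{\ell+1}=9\alpha\beta\,w_\ell^2 .
\]
With $\rho=w_{\ell+1}/(3\beta w_\ell)\le1$, inequality \eqref{S1} becomes
\[
3w_\ell a_\ell\le w_{\ell-1}a_{\ell-1}+w_{\ell+1}a_{\ell+1},\qquad 1\le\ell\le k-1 .
\]
In the sum of these inequalities, each intermediate term occurs three times on the left and at most twice on the right. So $\sum_{\ell=1}^{k-1}a_\ell\le\sum_{\ell=1}^{k-1}w_\ell a_\ell\le w_0a_0+w_ka_k$, which is \eqref{S2}. \qed

\section{Sharper bounds for $q>1$: proof of Lemma \ref{lem_sharp}}\label{sec_sharp}

Let $\delta_i:=x_i-\partial_i$, and for $u=(u_1,\dots,u_n)\in S(\R^n;\R^n\otimes V)$ let $\delta u:=\sum_i\delta_iu_i$. Integration by parts gives $\E\langle\delta u,g\rangle=\E\langle u,\nabla g\rangle$ for every $C^1$ map $g$ such that $g$ and $\nabla g$ grow at most polynomially.

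Let $p\ge2$ and take $g=|\delta u|^{p-2}\delta u$, for which $|\nabla g|\le(p-1)|\delta u|^{p-2}|\nabla\delta u|$. H\"older's inequality yields $\|\delta u\|_p^p\le(p-1)\|u\|_p\|\nabla\delta u\|_p\|\delta u\|_p^{p-2}$, that is,
\begin{equation}\label{key}
\|\delta u\|_p^2\le(p-1)\,\|u\|_p\,\|\nabla\delta u\|_p .
\end{equation}

\smallskip
\textbf{Proof of (i).} For $q<2$ this is \eqref{poinc}. For $q\ge2$, put $Z_\theta:=x\cos\theta+Y\sin\theta$ and
\[
u(x):=\int_0^{\pi/2}\E[\nabla f(Z_\theta)]\,\sin\theta\,d\theta .
\]
Then $u\in S(\R^n;\R^n\otimes V)$, and $\|u\|_q\le\|\nabla f\|_q$ by Jensen's inequality. Set $X=x$ in the pointwise identity \eqref{rot} and average over $Y$. Since $\E[\nabla f(Z_\theta)Y]=\sin\theta\,\E[\Delta f(Z_\theta)]$, we get
\[
f(x)-\E f=\int_0^{\pi/2}\E\big[\nabla f(Z_\theta)\,x-\cos\theta\,\Delta f(Z_\theta)\big]\sin\theta\,d\theta=\delta u(x).
\]
Now \eqref{key} with $p=q$ gives $\|f-\E f\|_q^2\le(q-1)\|\nabla f\|_q^2$.

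\smallskip
\textbf{Proof of (ii).} Let $p:=2\vee\overline q$ and $A:=\E\nabla^\ell f$. Starting from the constant function $H_0:=A$, define $H_j:=\delta H_{j-1}$ for $1\le j\le\ell$. Thus $H_j$ takes values in $(\R^n)^{\otimes(\ell-j)}\otimes V$, and
\[
(H_j)_{i_{j+1}\dots i_\ell}=\sum_{i_1,\dots,i_j}(\delta_{i_j}\cdots\delta_{i_1}1)\,A_{i_1\dots i_\ell} .
\]
Since $\partial_m\delta_i=\delta_i\partial_m+\mathbf 1_{\{i=m\}}$, applying $\partial_m$ produces $j$ sums, in each of which one factor $\delta_{i_s}$ is deleted and $i_s$ is set equal to $m$. These sums coincide because $A$ is symmetric, so $\nabla H_j=jH_{j-1}$. By \eqref{key},
\[
\|H_j\|_p^2\le j\,(p-1)\,\|H_{j-1}\|_p^2 ,
\]
and therefore $\|H_\ell\|_p\le d_{\ell,q}|A|$. Integrating by parts $\ell$ times and using $p\ge\overline q$, we conclude that
\[
|A|^2=\E\langle\nabla^\ell f,H_0\rangle=\E\langle f,H_\ell\rangle\le\|f\|_q\|H_\ell\|_p\le d_{\ell,q}\,|A|\,\|f\|_q ,
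\]
which proves (ii). \qed

\end{document}
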